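\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nom}{\mathit{Nom}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\cmd}[1]{\mathsf{#1}}
\newcommand{\mv}[3]{[#1\xrightarrow{#2}#3]}

\title{The Key to Undecidability:\\ Tree Automata with Global Constraints over Infinite Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the emptiness problem for automata on infinite trees with global equality and disequality constraints, which Landwehr and L\"oding left open. Unlike on finite trees, the problem is undecidable. This holds already for B\"uchi automata with one equality constraint and one \emph{key}, that is, a state whose occurrences must carry pairwise different subtrees. Without keys, we prove emptiness decidable for parity automata with arbitrary Boolean combinations of equalities and disequalities. For the first result, we replace the many runs on a shared subtree by their histogram, and let the branching of the tree operate on these counts. For the second, we split a solution into a finite core, handled by automata on finite trees, and an infinite remainder, handled by monadic second-order logic.
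\end{abstract}

\section{Introduction}

\emph{Tree automata} underlie many decision procedures in verification and database theory, not least through their correspondence with monadic second-order logic (MSO) \cite{Rab69}. They cannot, however, compare subtrees. Such comparisons are needed for non-linear patterns and for integrity constraints such as ``no two records have the same identifier''.

Two extensions address this. \emph{Local constraints} compare the subtrees at sibling nodes, and keep emptiness decidable on finite \cite{BT92} and infinite trees \cite{CLS16}. \emph{Global constraints}, introduced by Filiot, Talbot, and Tison \cite{FTT10}, compare subtrees at arbitrary distance: $p\approx q$ and $p\not\approx q$ demand that the subtrees at any two nodes with states $p$ and $q$ be equal and different, respectively. The special case $q\not\approx q$ expresses a \emph{key}. On finite trees, Bargu\~n\'o et al.\ \cite{BCGJV13} proved emptiness decidable for all Boolean combinations of these constraints.

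Landwehr and L\"oding \cite{LL19} carried global constraints over to infinite trees. They proved emptiness decidable when only equalities are used and left the general case open. Landwehr's thesis \cite{Lan21} adds the case where the automaton accepts only countably many trees once its constraints are dropped. To our knowledge, the problem has remained open, with or without keys. The argument for finite trees pumps along the heights of subtrees, which are now infinite. Moreover, an infinite tree may be required to equal one of its own subtrees.

Our approach is related to the treatment of another global condition. Herrmann, Peth, and Rudolph \cite{HPR24} add Presburger arithmetic to MSO over infinite trees using two ideas. Following \cite{KNR06}, they replace sets by a \emph{histogram}, so that choosing a new set amounts to splitting counts in two. They also confine the non-regular test to a \emph{finite part} of the tree, so that emptiness separates into a problem on finite trees and a regular problem on infinite ones. Our undecidability proof splits counts in a similar way, and our decidability proof adapts the second idea, rather than their theorem, to subtree comparisons.

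After fixing the model (Section 3), we observe that an equality constraint makes many runs read the same subtree, and that a key bounds one entry of their histogram. Splitting a count and swapping the two parts between the children of a node then suffices to simulate counter machines, so \emph{emptiness is undecidable} (Section 4). Without keys, we rephrase emptiness as the existence of a graph whose vertices unfold to pairwise different trees (Section 5). We certify such graphs by a finite core of computably bounded size together with an MSO-definable forest (Section 6). Every certificate can be turned back into a solution, so \emph{emptiness is decidable without keys} (Section 7).

\section{Preliminaries}

A \textbf{tree} over a finite alphabet $\Sigma$ is a map $t\colon\{0,1\}^*\to\Sigma$, and $t|_u$ is its subtree at node $u$. Its \emph{$n$-truncation} is its restriction to nodes of depth at most $n$. A tree is \emph{regular} if it has finitely many subtrees. A \textbf{context} $E$ is a tree in which the subtrees at an antichain of nodes (possibly empty or infinite) are replaced by holes. It is \emph{proper} if its root is not a hole. We write $E[\tau]$ for the result of putting the tree $\tau$ into every hole.

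\begin{lemma}\label{lem:ctx}
(a) For proper $E$, the equation $\tau=E[\tau]$ has exactly one solution, denoted $E^\omega$.
(b) For contexts $E\neq E'$, the equation $E[\tau]=E'[\tau]$ has at most one solution.
\end{lemma}
\begin{proof}
In (a), the equation determines $\tau$ level by level. For (b), take a highest node at which $E$ and $E'$ differ. If both have a letter there, there is no solution. Otherwise, exactly one has a hole there, and (a) applies.
\end{proof}

A \textbf{parity tree automaton} $(Q,\Sigma,q_I,\Delta,\Omega)$ has transitions $\Delta\subseteq Q\times\Sigma\times Q\times Q$ and priorities $\Omega\colon Q\to\mathbb N$. A \emph{run from $q$} labels a tree with states according to $\Delta$, with $q$ at the root. It is \emph{accepting} if every path satisfies the \emph{parity condition}: the least priority seen infinitely often is even. B\"uchi automata use only the priorities $0$ and $1$.

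We use the following classical results (see \cite{Tho97}). Satisfiability of MSO over trees is decidable, and every satisfiable sentence has a regular model. Parity games are uniformly positionally determined. Every $\omega$-regular word language has a computable deterministic parity automaton. We also use \emph{signatures} \cite{EJ91,Wal01}; comparing them lexicographically gives the next statement.

\begin{lemma}[\cite{EJ91,Wal01}]\label{lem:sig}
Suppose all infinite paths of a directed graph with finitely many priorities satisfy the parity condition. Then there is a total preorder $\preceq$ on its vertices such that this remains true after adding an edge $(u,v')$ for every edge $(u,v)$ and every $v'\preceq v$.
\end{lemma}

\section{Syntax and Semantics of Global Constraints}

\begin{definition}[Automaton with Global Constraints]
An \emph{automaton with global constraints} $\A$ is a parity tree automaton together with a Boolean combination of atoms $p\approx q$ and $p\not\approx q$, where $p,q\in Q$. A run $\rho$ on $t$ satisfies $p\approx q$ if $t|_u=t|_v$ for all nodes $u\neq v$ with $\rho(u)=p$ and $\rho(v)=q$. It satisfies $p\not\approx q$ if $t|_u\neq t|_v$ for all such nodes. The language $\mathcal L(\A)$ consists of the trees with an accepting run from $q_I$ that satisfies the Boolean combination. We call $\A$ \emph{key-free} if no atom $q\not\approx q$ occurs under an even number of negations.
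\end{definition}

\begin{example}
If a state $k$ is put on all nodes $1^n0$, then $k\not\approx k$ excludes every regular tree. If a state $e$ is put on the root and on one more node $u$, then $e\approx e$ makes the tree periodic along $u$. Putting $q$ on all nodes strictly between these two and adding $e\not\approx q$ says that no proper nonempty prefix of $u$ is a period. This second automaton is key-free.
\end{example}

The same definition, without priorities, applies to finite terms over a ranked alphabet.

\begin{theorem}[\cite{BCGJV13}]\label{thm:finite}
Emptiness is decidable for automata with global constraints on finite terms.
\end{theorem}

\section{One Equality and One Key Lead to Undecidability}

We first describe the operations that we will perform on histograms.

\begin{definition}[Token Program]
A \emph{token program} has finitely many \emph{places}, including an input place $b$, and finitely many \emph{locations}, including an initial one $\ell_0$ and a final one $\ell_f$. It has finitely many \emph{edges} between locations, none leaving $\ell_f$, each labeled with a command. A \emph{configuration} $(\ell,x)$ consists of a location and a number $x_c\in\mathbb N$ of tokens for each place $c$. For places $c\neq c'$, let $x\mv{c}{n}{c'}$ be the result of moving $n$ tokens from $c$ to $c'$.

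The \emph{winning} configurations form the least set that contains all $(\ell_f,x)$, and contains $(\ell,x)$ whenever some edge from $\ell$ to some $\ell'$ has one of the following commands:
\begin{itemize}
\item $\cmd{zero}(c)$, where $x_c=0$ and $(\ell',x)$ wins;
\item $\cmd{single}(c)$, where $x_c\le 1$ and $(\ell',x)$ wins;
\item $\cmd{all}(c,c')$, where $(\ell',x\mv{c}{x_c}{c'})$ wins;
\item $\cmd{one}(c,c')$, where $(\ell',x\mv{c}{\min(1,x_c)}{c'})$ wins;
\item $\cmd{cut}(c,c')$, where $x_c=n_0+n_1$ for some $n_0,n_1$ such that both $(\ell',x\mv{c}{n_0}{c'})$ and $(\ell',x\mv{c}{n_1}{c'})$ win.
\end{itemize}
The program is \emph{scalable} if, for all $N\geq1$, the configuration at $\ell_0$ with $N$ tokens on $b$ and none elsewhere wins.
\end{definition}

No command tests that a place is nonempty. We compensate with a budget argument in the style of those known for reset nets and lossy counter machines \cite{DFS98,May03}.

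\begin{lemma}\label{lem:scal}
Scalability is undecidable for programs using only $\cmd{zero}$, $\cmd{all}$, and $\cmd{one}$.
\end{lemma}
\begin{proof}
For these programs, winning means that $\ell_f$ is reachable. Let $\M$ be a deterministic counter machine whose counters $c_1,\dots,c_n$ start at zero. It is undecidable whether their sum is unbounded: add a step counter and use the halting problem \cite{Min67}.

Our program has places $b,r,c_1,\dots,c_n$. Its locations include the control states of $\M$. An increment of $c_i$ becomes the sequence $\cmd{one}(b,r);\cmd{one}(r,c_i)$. A conditional decrement becomes a choice between $\cmd{zero}(c_i)$ for the zero branch and $\cmd{one}(c_i,r);\cmd{one}(r,b)$ for the other branch. From $\ell_0$, an edge $\cmd{zero}(b)$ leads to $\ell_f$, and an edge $\cmd{zero}(c_1)$ leads to the initial state of $\M$. From every state of $\M$, the sequence
\[
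\cmd{zero}(b);\ \cmd{all}(c_1,b);\ \dots;\ \cmd{all}(c_n,b);\ \cmd{one}(b,r)
\]
returns to $\ell_0$. A \emph{round} leads from $\ell_0$ to the next visit of $\ell_0$. The \emph{load} is the number of tokens outside $r$. At $\ell_0$, all of these are on $b$.

Suppose the sum is unbounded. A round starting with positive load can simulate $\M$ faithfully until $b$ is empty, and thus lower the load by one. Hence the program is scalable.

Suppose the sum is bounded by $S$, and start with $N=S+2$ tokens. Call a simulated increment or decrement \emph{faulty} if its first command finds its source empty. Non-faulty steps preserve the load. Faulty steps raise it by one if $r$ is nonempty, and preserve it otherwise. So a round lowers the load by at most one. Now consider a round starting with load $S+1$. Until a faulty step occurs, the simulation is faithful, and neither $b$ nor $r$ is empty between simulated steps. The round can therefore only be completed after a faulty step has raised the load to $S+2$. Hence the load at $\ell_0$ never falls below $S+1$, and $\ell_f$ is unreachable.
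\end{proof}

A key can ensure that \emph{at most} one token moves. The crucial observation is that branching can ensure that \emph{at least} one does.

\begin{lemma}\label{lem:cut}
Scalability is undecidable for programs without $\cmd{one}$.
\end{lemma}
\begin{proof}
Take a program from Lemma~\ref{lem:scal} and add a place $h$. Replace each edge from $\ell$ to $\ell'$ labeled $\cmd{one}(c,c')$ by
\[
\ell\xrightarrow{\cmd{all}(c,h)}\ell_1,\qquad
\ell_1\xrightarrow{\cmd{cut}(h,c)}\ell_1,\qquad
\ell_1\xrightarrow{\cmd{single}(h)}\ell_2\xrightarrow{\cmd{all}(h,c')}\ell',
\]
with fresh $\ell_1,\ell_2$. For a vector $y$, obtain $\hat y$ by moving $\min(1,y_h)$ tokens from $h$ to $c'$ and the other tokens of $h$ to $c$. We claim that $(\ell_1,y)$ wins iff $(\ell',\hat y)$ wins.

For ``if'', use induction on $y_h$. If $y_h\leq1$, leave through $\ell_2$. Otherwise, cut $y_h$ into two positive numbers. Both resulting vectors $z$ satisfy $1\le z_h<y_h$, hence $\hat z=\hat y$.

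For ``only if'', use induction on the derivation. Leaving through $\ell_2$ produces $\hat y$. After a cut, one of the two resulting vectors $z$ has $z_h\geq1$, unless $y_h=0$, in which case $z=y$. Either way $\hat z=\hat y$. This argument also gives $(\ell',\hat y)$ a shorter derivation than $(\ell_1,y)$.

Entering the replacement from $(\ell,x)$ with $x_h=0$ yields a vector $y$ for which $\hat y$ is exactly the result of $\cmd{one}(c,c')$ on $x$. By induction on derivations, both programs have the same winning configurations at the old locations with $h$ empty.
\end{proof}

\paragraph*{From Tokens to Runs}

Fix a program as constructed in Lemma~\ref{lem:cut}. We define a B\"uchi automaton whose letters are the edges of the program. Its states are the pairs $(\ell,p)$ of a location and a place, together with $k,\top,q_I,e,\mathit{wait},\mathit{go}$. The states $\top,q_I,\mathit{go}$ have priority $0$, and all others have priority $1$. On an edge from $\ell$ to $\ell'$, the state $(\ell,p)$ sends the following pairs of states to the children:
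\[
\begin{array}{l|l|l}
\text{command} & p=c & p\neq c\\ \hline
\cmd{zero}(c) & \text{none} & ((\ell',p),\top)\\
\cmd{single}(c) & ((\ell',c),k) & ((\ell',p),\top)\\
\cmd{all}(c,c') & ((\ell',c'),\top) & ((\ell',p),\top)\\
\cmd{cut}(c,c') & ((\ell',c'),(\ell',c))\ \text{ or }\ ((\ell',c),(\ell',c')) & ((\ell',p),(\ell',p))
\end{array}
\]
On every letter, the states $k$, $\top$, and $(\ell_f,p)$ send $(\top,\top)$, and we have the transitions
\begin{gather*}
q_I\to(e,q_I),\qquad e\to(\top,\mathit{wait}),\qquad \mathit{wait}\to(\top,\mathit{wait}),\\
\mathit{wait}\to(\top,\mathit{go}),\qquad \mathit{go}\to((\ell_0,b),\mathit{go}).
\end{gather*}
A family of runs on one tree is \emph{disjoint} if no two members have state $k$ at the same node.

\begin{lemma}\label{lem:hist}
A configuration $(\ell,x)$ with $x\neq0$ wins iff some tree has a disjoint family of accepting runs consisting of $x_p$ runs from $(\ell,p)$ for each place $p$. In such a family, wherever one run has state $k$, all others have state $\top$.
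\end{lemma}
\begin{proof}
Consider such a family. By induction on the depth, at each node either all runs have states in $\{k,\top\}$, or all have states $(\ell',\cdot)$ with a common location $\ell'$. This gives the last assertion. Call nodes of the second kind \emph{live}. They form a prefix-closed set without infinite paths, hence a finite set. At a live node, the histogram of the states is a configuration. Unless its location is $\ell_f$, the table shows that it is related to the histograms at the live children as the node's command prescribes. For $\cmd{single}(c)$, this uses disjointness at the right child. For $\cmd{cut}(c,c')$, the numbers $n_0,n_1$ count the runs taking the two alternatives. By induction from the leaves, all these configurations win.

Conversely, a derivation yields a tree and a family by induction. Label the root with the edge used, distribute the runs according to $n_0,n_1$ in the case of a cut, and continue with the families for the premises. Subtrees read only from $k$ and $\top$ are arbitrary.
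\end{proof}

\begin{theorem}\label{thm:undec}
Emptiness is undecidable for B\"uchi tree automata with a global constraint of the form $e\approx e\,\wedge\,k\not\approx k$.
\end{theorem}
\begin{proof}
We show that the above automaton with this constraint accepts some tree iff the program is scalable.

In an accepted tree, all nodes $1^i0$ have state $e$ and thus carry the same subtree $s$. This gives accepting runs $\rho_1,\rho_2,\dots$ from $e$ on $s$. They are disjoint, because corresponding nodes in two copies of $s$ carry equal subtrees. Each $\rho_i$ eventually leaves $\mathit{wait}$, so it has state $(\ell_0,b)$ at $1^n0$ for all large $n$. Given $N$, choose $n$ large enough for $\rho_1,\dots,\rho_N$ and apply Lemma~\ref{lem:hist} to $s|_{1^n0}$. Hence the program is scalable.

Conversely, for each $n\geq1$, let $t_n$ be a tree with $n$ disjoint accepting runs from $(\ell_0,b)$. Let $s$ have $t_n$ at node $1^{n+1}0$. Let $\rho_i$ first enter $\mathit{go}$ at $1^{i+1}$ and use the $i$th run on every $t_n$ with $n\geq i$. These runs are accepting and disjoint. Below a node at which some $\rho_i$ has state $k$, all runs have state $\top$. So these nodes form an antichain, and we can replace their subtrees by pairwise different trees without affecting any run. Putting the resulting tree at all nodes $1^i0$, with run $\rho_{i+1}$, satisfies both constraints.
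\end{proof}

The first direction only used the disjoint runs on $s$. Since MSO can express that $X$ is the set of $k$-nodes of an accepting run from $e$, we also obtain the following. It contrasts with the decidability of MSO with quantifiers that merely count sets \cite{BKR09}.

\begin{corollary}
Given an MSO formula $\varphi(X)$, it is undecidable whether some tree has an infinite sequence of pairwise disjoint sets satisfying $\varphi$.
\end{corollary}

\section{Transformation into Normal Form}

We now turn to key-free automata. An automaton in \emph{normal form} has a family of \emph{rigid sets} of states and an irreflexive \emph{conflict} relation on states. All nodes with states in the same rigid set must carry the same subtree, and nodes with conflicting states must carry different subtrees. Moreover, $q_I$ occurs only at the root and $\{q_I\}$ is rigid.

\begin{lemma}\label{lem:nf}
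From a key-free automaton, one can compute finitely many automata in normal form whose languages have the original language as their union.
\end{lemma}
\begin{proof}
Bring the constraint into disjunctive normal form and treat each conjunction separately. An atom $p\approx q$ holds iff $p$ does not occur, or $q$ does not occur, or all nodes with states in $\{p,q\}$ carry the same subtree. Branch over these cases, deleting a state or adding a rigid set. An unnegated atom $p\not\approx q$ has $p\neq q$ and is a conflict.

A negated atom asserts that two distinct witness nodes exist, for which we introduce two marks. Extend each state by the marks placed at its node and the marks pending below it. Pending marks are distributed between the children, and states with pending marks get priority $1$. Then accepting runs place each mark exactly once. Allow each mark only on the required state, and forbid the two marks of one atom to coincide. For $\neg(p\approx q)$, let the states with the first mark conflict with those with the second. For $\neg(p\not\approx q)$, let the states with either mark form a rigid set. The earlier rigid sets and conflicts apply to all extensions of their states. Finally, branch over the possible root states, each time using a fresh copy as $q_I$.
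\end{proof}

Fix $\A$ in normal form, with $m$ rigid sets. We will represent equal subtrees by a single vertex.

A \textbf{graph} is a countable set of vertices, each vertex $v$ having a letter and two successors $v0$ and $v1$. We write $v\pi$ for the vertex reached along $\pi\in\{0,1\}^*$, and $\tr v$ for the tree obtained by unfolding from $v$. A vertex is \emph{alone} if no other vertex has the same tree, and a graph is \emph{minimal} if all its vertices are alone. A \emph{bisimulation} is an equivalence in which related vertices have the same letter and, for each $d\in\{0,1\}$, related $d$-successors. The coarsest bisimulation is equality of trees. For a set $X$ of vertices, two vertices are \emph{$X$-bisimilar} if they are related by a bisimulation in which each member of $X$ forms a singleton class.

\begin{definition}[Valid Graph]
An \emph{annotation} gives each vertex $v$, with letter $a$, a conflict-free set $Q_v\subseteq Q$ and, for each $q\in Q_v$, a transition $(q,a,q_0,q_1)$ with $q_d\in Q_{vd}$ for both $d$. A \emph{thread} is an infinite sequence of pairs $(v,q)$ with $q\in Q_v$, each followed by $(v0,q_0)$ or $(v1,q_1)$. An annotated graph is \emph{valid} if all threads satisfy the parity condition, some $Q_v$ contains $q_I$, and each rigid set meets $Q_v$ for at most one $v$. The at most $m$ vertices $v$ for which $Q_v$ meets a rigid set are the \emph{nominals}, and they form the set $\Nom$.
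\end{definition}

Annotations play no role in trees, bisimulations, or minimality.

\begin{lemma}\label{lem:graph}
$\mathcal L(\A)\neq\emptyset$ iff there is a minimal valid graph.
\end{lemma}
\begin{proof}
Unfolding a minimal valid graph from the vertex carrying $q_I$ gives an accepting run. It satisfies the constraints because two nodes carry the same subtree iff they stem from the same vertex.

Conversely, take the graph of all subtrees of an accepted tree, and let $Q_v$ contain the states at nodes with subtree $v$. Restrict the acceptance game to the positions $(v,q)$ with $q\in Q_v$ and to transitions staying among them. The automaton player wins from each such position by copying the given run from a suitable node. A uniform positional winning strategy is the required annotation.
\end{proof}

To preserve validity while rewiring graphs, we record how threads reach distinguished vertices, as is customary for logics with nominals \cite{SV01}. Let $G$ be valid and let $X$ be a finite set of its vertices. The \textbf{$X$-color} of $v$ consists of its letter, its annotation, its name if $v\in X$, and the set of all $(q,i,x,q')$ with $x\in X$ such that some thread segment of positive length leads from $(v,q)$ to $(x,q')$ with least priority $i$ (ignoring the last pair). Let $\gamma(n)$ be a computable bound on the number of $X$-colors for $|X|\le n$. An edge between colored vertices of another graph is \emph{realized in $G$} if $G$ has an edge with the same direction between vertices of the same two colors.

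\begin{lemma}\label{lem:color}
Let the vertices of an annotated graph carry $X$-colors of $G$ that agree with their annotations. A thread satisfies the parity condition if it eventually uses only edges realized in $G$ and infinitely often meets colors of members of $X$.
\end{lemma}
\begin{proof}
Consider a segment of realized edges from $(u,q)$ to $(u',q')$ with least priority $i$, where $u'$ has the color of $x\in X$. By backward induction along the segment, $(q,i,x,q')$ belongs to the color of $u$. So each segment between consecutive visits to colors of $X$ has a counterpart in $G$, with the corresponding endpoints and the same least priority. These counterparts concatenate to a thread of $G$.
\end{proof}

\section{Blueprints: Finite Core and Infinite Remainder}

We replace minimality by weaker conditions that MSO can express. Let $\B$ be a deterministic parity word automaton that reads the annotations and directions along a path and accepts iff all threads along it, starting anywhere, satisfy the parity condition. Let $|\B|$ be its number of states and put $K=\gamma(m)\cdot|\B|$. Let $\bar c$ be $\gamma(m)$ plus the number of isomorphism types of rooted graphs with at most $K$ vertices whose edges may also end in one of $\gamma(m)$ named leaves. Finally, put
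\[
L=\bar c\cdot(2\gamma(\bar c)+2)\qquad\text{and}\qquad K'=2^L.
\]

\begin{definition}[Blueprint]
A \emph{blueprint} is a valid graph whose vertices are divided into a finite \emph{core} and \emph{wild} vertices, together with a set $C\supseteq\Nom$ of at most $\bar c$ core vertices, called \emph{constants}, subject to the conditions below. The \emph{descendants} of a wild vertex are the vertices reached by paths of wild vertices, including the vertex itself.
\begin{enumerate}
\item[(B1)] The wild vertices form trees attached to nominals. That is, each wild vertex has exactly one incoming edge, and tracing these edges back through wild vertices leads to a nominal. Moreover, each wild vertex has a wild successor.
\item[(B2)] The non-constant core vertices contain no cycle, and no two of them agree in their letter and both successors.
\item[(B3)] Each wild vertex has more than $K$ descendants that are pairwise not $C$-bisimilar.
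\item[(B4)] No bisimulation with at most $K'$ non-singleton classes relates a constant to another vertex.
\end{enumerate}
The \emph{depth} of a wild vertex is its distance from its nominal; core vertices have depth $0$. A blueprint is \emph{regular} if its wild trees have finitely many subtrees, taking into account letters, annotations, and edges into the core.
\end{definition}

Note that \emph{a core vertex is $C$-bisimilar only to itself} (Obs.~$\dagger$). For constants, this holds by definition. A non-constant core vertex starts no infinite path avoiding $C$, whereas every wild vertex does. For two non-constant core vertices, use (B2) and induction along the acyclic edges.

\begin{lemma}\label{lem:mso}
Given $s$, it is decidable whether there is a blueprint with at most $s$ core vertices. If there is one, there is a regular one.
\end{lemma}
\begin{proof}
Enumerate the possible cores. For a fixed core, the finitely many wild trees can be encoded in one labeled tree, with labels naming the targets of edges into the core. The graph is MSO-interpretable in this tree. Validity, (B1), and (B2) are expressible in MSO, and so is (B4), by quantifying over $K'$ classes. By Obs.~$\dagger$, (B3) fails iff the descendants of some wild vertex can be partitioned into at most $K$ sets which, together with singletons elsewhere, form a bisimulation. So (B3) is expressible as well.
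\end{proof}

\begin{proposition}\label{prop:complete}
One can compute a number $s$ from $\A$ such that, if there is a minimal valid graph, then there is a blueprint with at most $s$ core vertices.
\end{proposition}
\begin{proof}
Let $G$ be minimal and valid. Throughout, \emph{bounded} means bounded by a number computable from $\A$.

\smallskip\noindent\emph{Step 1: Constants.}
For a finite set $U\supseteq\Nom$, let $C(U)$ consist of $U$ and of all vertices from which at most $K$ vertices are reachable by paths avoiding $U$. Call a vertex \emph{wild} if it starts an infinite path that avoids $\Nom$ and visits $C(U)$ only finitely often, and \emph{tame} otherwise. Enlarging $U$ keeps tame vertices tame. Start with $U=\Nom$. As long as some tame vertex has a $\Nom$-color that does not occur in $U$, add that vertex. In the end, $U$ consists of exactly one tame vertex for each $\Nom$-color of tame vertices.

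Put $C=C(U)$. By minimality, $|C|\le\bar c$. All members of $C$ are tame, since a path from $C$ stays in $C$ until it meets $U$. By the definition of wildness, each wild vertex has a wild successor, and tame vertices outside $\Nom$ have only tame successors. No infinite path consists of tame vertices outside $C$. By K\"onig's lemma, every tame vertex therefore unfolds to a finite term with leaves in $C$.

\smallskip\noindent\emph{Step 2: Colors.}
A \emph{pattern} $P$ has at most $K'$ inner vertices, each with a letter and two successors, and at most $2K'$ leaves. It comes with a partial map $\eta\colon C\to P$. In a graph containing $C$, the \emph{matched pairs} are generated from the pairs $(c,\eta(c))$ by passing from $(v,p)$ to $(vd,pd)$ for inner $p$. A \emph{clash} is a matched pair $(v,p)$ with $p$ inner and different letters, or two matched pairs $(v,p),(v',p)$ with $p$ a leaf and $v\neq v'$.

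There are boundedly many patterns. For each pattern that has a clash in $G$, choose one clash and paths generating its pairs. Let $\delta\geq K'$ exceed the lengths of these paths ($\delta$ need not be bounded). Let $Z$ contain the vertices of the chosen clashes and all vertices reachable from $C$ in at most $K'$ steps. Let $\kappa(v)$ consist of the $C$-color of $v$ and, if $v\in Z$, its name. Note that $\kappa(v)$ determines the $\Nom$-color of $v$. For tame $v$ and each vertex $p$ of each pattern, define
\[
T(v,p)=\begin{cases}\{(\kappa(v),p)\}&\text{if $v\in C$ or $p$ is a leaf},\\
\{(\kappa(v),p)\}\cup T(v0,p0)\cup T(v1,p1)&\text{otherwise.}\end{cases}
\]
Let $\chi(v)$ consist of $\kappa(v)$ and all sets $T(v,p)$. There are boundedly many such colors.

\smallskip\noindent\emph{Step 3: The core.}
Consider the following automaton on finite terms, with binary symbols $\Sigma$ and nullary symbols $C$. Its states are the $\chi$-colors. It has the transitions $c\to\chi(c)$ for $c\in C$, and $a(\chi(v0),\chi(v1))\to\chi(v)$ for tame $v\notin C$ with letter $a$. An extra root symbol, with its own accepting state, demands one argument of each color. The constraint is the conjunction of $\lambda\not\approx\lambda'$ over all colors $\lambda\neq\lambda'$.

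This automaton accepts some term, because distinct tame vertices unfold to distinct terms. Its size is bounded. Using Theorem~\ref{thm:finite}, we can test all automata up to this size and find a term for each nonempty one. Hence it accepts a term of bounded size.

The distinct proper subterms of that term form the core of our blueprint $H$. By the constraint, each has a well-defined color, which provides its annotation. A constant $c$ is the only core vertex of color $\chi(c)$. The successors of a non-constant core vertex are its two arguments, so (B2) holds. For each color $\lambda$, fix a core vertex $\mathrm{rep}(\lambda)$ of that color.

\smallskip\noindent\emph{Step 4: The wild trees.}
Starting from each constant, unfold $G$ through its wild vertices. Whenever an edge enters a tame vertex $v$, let it lead to $\mathrm{rep}(\chi(v))$. This defines the successors of the constants and ensures (B1). Each wild vertex $u$ of $H$ has an \emph{origin} $u^*$ in $G$, whose $\kappa$-color it inherits.

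Call an edge from a wild vertex a \emph{switch} if its target in $G$ is tame and outside $U$. Call a wild vertex \emph{dense} if each of its descendants has a descendant at which a switch starts. Descendants of dense vertices are dense. For each switch starting at a dense vertex of depth greater than $\delta$, toss an independent fair coin. On heads, redirect the switch to the member of $U$ with the same $\Nom$-color. This changes the $\kappa$-color of its target. Infinitely many coins are tossed below each dense vertex, and there are only countably many vertices and finite automata. So we can fix an outcome with the following property:
\begin{enumerate}
\item[(R)] For no dense $u$ does a finite automaton compute $\kappa(u\pi)$ from $\pi$ for all $\pi$ leading from $u$ through wild vertices to the core.
\end{enumerate}
By construction, we also have:
\begin{enumerate}
\item[(S)] For each vertex $u$ of $H$ at which no redirected switch starts, some vertex $u^*$ of $G$ satisfies $\kappa(u^*)=\kappa(u)$ and $\kappa(u^*d)=\kappa(ud)$ for both $d$. For wild $u$, the origin does so.
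\end{enumerate}

\noindent\emph{Step 5: Validity and (B3).}
All edges of $H$ are realized in $G$ with respect to $\Nom$-colors, and $H$ has the same nominals as $G$. So $H$ is correctly annotated, and Lemma~\ref{lem:color} covers the threads that visit $\Nom$ infinitely often. Any other thread eventually stays among the wild vertices or in the core. In the first case, it maps to a thread of $G$ via origins. In the second, it visits $C$ infinitely often, and Lemma~\ref{lem:color} applies with $C$-colors.

If (B3) failed at a dense vertex, the $C$-bisimilarity classes of its descendants would form a finite automaton contradicting (R). Every other wild vertex has a descendant $u$ with no switch at or below it. As $u^*\notin C$, more than $K$ vertices are reachable from $u^*$ avoiding $U$, and all of them are wild. Their copies below $u$ have exactly the original unfoldings, with leaves in $U$. By minimality of $G$, copies of different vertices are not $C$-bisimilar.

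\smallskip\noindent\emph{Step 6: Clashes persist.}
A pattern with a clash in $G$ has one in $H$. To see this, cut a chosen path at the constants. Each piece first runs through wild vertices, which are copied unchanged up to depth $\delta$. It may then enter a tame vertex $v$, at some pattern vertex $p$, and end in a pair recorded in $T(v,p)$. The sets $T$ stored in the colors obey their defining recursion in the core as well. So a pair with the same $\kappa$-color and pattern vertex is reached from $(\mathrm{rep}(\chi(v)),p)$. Since $\kappa$ names the constants and the vertices of the clash, the pieces combine to give a clash in $H$.

\smallskip\noindent\emph{Step 7: (B4).}
Suppose a bisimulation with at most $K'$ non-singleton classes relates $x\in C$ to $v\neq x$. Form a pattern $P$ whose inner vertices are the classes reachable from $[x]$ within the non-singleton classes, and whose leaves are their singleton successors. Let $\eta(c)=[c]$ whenever $[c]\in P$. All matched pairs in $H$ have the form $(u,[u])$, so there is no clash in $H$, and hence none in $G$. Vertices of $G$ matched with the same $p$ then have the same tree, and so they coincide. We obtain a map $g\colon P\to Z$ that preserves the letters and successors of inner vertices and satisfies $g([c])=c$.

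We claim that $\kappa(u)=\kappa(g([u]))$ for all core vertices $u$ with $[u]\in P$. This is clear for constants. If $[u]$ is a leaf, then $u=x\pi$ for a path $\pi$ of $P$ of length at most $K'$, and the claim follows by applying (S) along $\pi$. Otherwise, use induction along the acyclic edges. Both successors of $u$ satisfy the claim, and $\kappa$ names the vertices of $Z$. So $u^*$ has the same letter and successors as $g([u])$, and equals it by minimality. In particular, $v$ is not in the core, since only $x$ has color $\kappa(x)$.

Thus $v$ is wild. As a wild vertex has only one incoming edge, all descendants of $v$ lie in non-singleton classes. By the claim, $P$ computes the $\kappa$-colors of the core vertices attached to them. By (R), none of these descendants is dense, so no switch below $v$ was redirected. The pairs $(u^*,g([u]))$, for the descendants $u$ of $v$, therefore agree in their letters, and their successors are equal or again such a pair. Hence $v^*$ and $g([v])=x$ have the same tree. This contradicts minimality, since $v^*$ is wild and $x$ is tame.
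\end{proof}

\section{Decidability without Keys}

It remains to turn a blueprint into a minimal valid graph. We first separate the core vertices by finitely many insertions, and then the wild vertices by a limit construction.

\paragraph*{Separating by Pumping}

Let $v=p_0,p_1,\dots,p_l$ be a path in a graph $H$, with $l\ge1$, such that $v$ is not a successor of any of $p_0,\dots,p_{l-1}$. For $i<l$, call the target of the other edge of $p_i$ its \emph{side vertex}. \emph{Pumping $v$ $n$ times} adds vertices $y_0,\dots,y_{nl-1}$ and redirects all old edges into $v$ to $y_0$. The vertex $y_i$ copies the letter, annotation, and side vertex of $p_{i\bmod l}$, and its path edge leads to $y_{i+1}$, where $y_{nl}=v$. Thus each of $y_1,\dots,y_{nl}$ has exactly one incoming edge. The next lemma is a relative of the classical arguments about primitive words.

\begin{lemma}\label{lem:pump}
For $u$ in $H$, let $E_u$ be the proper context obtained by unfolding from $u$ and placing a hole wherever an edge enters $v$. Suppose there are only finitely many different $E_u$, and $\tr{p_0}\neq\tr{p_l}$. Then for some $n\geq1$, pumping $v$ $n$ times gives a graph $H'$ such that
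\begin{enumerate}
\item[(a)] $y_0$ is alone, and
\item[(b)] every bisimulation of $H'$ restricts to a bisimulation of $H$, and is the identity if this restriction is.
\end{enumerate}
\end{lemma}
\begin{proof}
For a tree $\tau$, let $D_\tau$ be the one-hole context spelled by the path, with each side vertex $u$ replaced by $E_u[\tau]$. Let $\tau_n$ be the tree of $y_0$ after pumping $n$ times. Then an old vertex $u$ has the tree $E_u[\tau_n]$, and $\tau_n=D_{\tau_n}^n[E_v[\tau_n]]$. We first note:
\[
\text{no tree $\tau$ satisfies }\ \tau=E_v[\tau]=D_\tau^\omega. \tag{$*$}
\]
Indeed, $\tau=E_v[\tau]$ makes $\tau$ the tree of $v$ in $H$. Then $D_\tau[\tr{p_0}]=\tau=D_\tau[\tr{p_l}]$, contrary to our assumption.

The $\tau_n$ are pairwise different. For if $\tau=\tau_n=\tau_{n'}$ with $n<n'$, then $E_v[\tau]=D_\tau^{n'-n}[E_v[\tau]]$. This gives $E_v[\tau]=D_\tau^\omega=\tau$, contradicting $(*)$.

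Call $\tau$ \emph{exceptional} if $\tau=F_\tau[E_u[\tau]]$ for some old vertex $u$ and some contiguous, possibly empty, part $F$ of the path, where $F_\tau$ is defined like $D_\tau$. By Lemma~\ref{lem:ctx}(a), only finitely many trees are exceptional. Choose $n$ such that $\tau=\tau_n$ is not. Then $\tau$ differs from the trees of all old vertices and of all $y_j$ with $j>(n-1)l$.

Suppose $\tr{y_j}=\tau$ with $0<j\le(n-1)l$. If the path edges of $y_i$ and $y_{i+j}$ have different directions for some $i<l$, take the least such $i$. Then $y_{i+1}$ has the same tree as the side vertex of $y_{i+j}$, which makes $\tau$ exceptional. Otherwise, $y_i$ and $y_{i+j}$ agree in letter, direction, and side tree for all $i<l$. The infinite $l$-periodic sequence of these triples then also has period $j$. So the context $F$ leading from $y_0$ to $y_j$ satisfies $F^\omega=D_\tau^\omega$. From $\tau=F[\tau]$ we get $\tau=D_\tau^\omega$, and hence $E_v[\tau]=D_\tau^\omega$, contradicting $(*)$. This proves (a).

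Let $R$ be a bisimulation of $H'$. By (a), the $d$-edges of two related old vertices are either both redirected or both unchanged. So $R$ restricts to a bisimulation of $H$. Suppose this restriction is the identity but $R$ is not. Take the largest $i$ such that $y_i$ is related to some $u\notin\{y_0,\dots,y_i\}$. Then $i<nl$. If $y_id=y_{i+1}$, then $ud$ is related to $y_{i+1}$. But $ud\neq y_0$ by (a), and $ud\notin\{y_1,\dots,y_{i+1}\}$ by uniqueness of the incoming edges. This contradicts the choice of $i$.
\end{proof}

Call a nominal \emph{open} if it has a wild successor.

\begin{lemma}\label{lem:stage}
If there is a regular blueprint, then there is a valid graph, divided into a finite core containing $\Nom$ and wild vertices satisfying (B1), such that
\begin{enumerate}
\item[(i)] its vertices have only finitely many different trees,
\item[(ii)] the descendants of each wild vertex have more than $K$ different trees, and
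\item[(iii)] every bisimulation in which all wild vertices and open nominals form singleton classes is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H_0$ be a regular blueprint, and color it with its own $C$-colors. We build graphs $H_1,H_2,\dots$ by Lemma~\ref{lem:pump}. Each step pumps along a path of non-constant vertices of $H_0$, all wild or all in the core, whose ends have the same color. Copies inherit their color and their status as wild or core.

Such steps create no cycle avoiding $C$, and keep all edges realized in $H_0$. A thread that eventually avoids $C$ ends in an unchanged part of a wild tree. With Lemma~\ref{lem:color}, every $H_j$ is therefore valid. All but finitely many vertices of $H_j$ are roots of unchanged wild subtrees of $H_0$, up to the uniform redirection of edges into the core. By regularity, $H_j$ satisfies (i) and the finiteness hypothesis of Lemma~\ref{lem:pump}.

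Let $R_j$ relate two vertices of $H_0$ if they have the same tree in $H_j$. By Lemma~\ref{lem:pump}(b), the $R_j$ form a decreasing sequence of bisimulations of $H_0$. Moreover:
\[
\text{if $u\mathrel{R_j}w$ and $ud\neq wd$ in $H_0$, then $ud$ and $wd$ have not been pumped.} \tag{$**$}
\]
Otherwise, the first step pumping one of them would have separated $u$ from $w$, by Lemma~\ref{lem:pump}(a).

Suppose some constant $x$ is not a singleton under $R_j$. Form a directed graph on the non-singleton classes. It has an edge from $X$ to $Y$ in direction $d$ if the $d$-successors in $H_0$ of the members of $X$ lie in $Y$ and are not all equal. The classes reachable from $[x]$, together with singletons elsewhere, form a bisimulation of $H_0$. By (B4), there are more than $2^L$ of them, so a simple path of length $L$ starts at $[x]$.

Follow its directions from $x$. By $(**)$, we get a path of both $H_0$ and $H_j$ consisting of unpumped vertices, and these have pairwise different trees in $H_j$. At most $\bar c$ of them are constants. By the choice of $L$, the path has a constant-free stretch of more than $2\gamma(\bar c)$ vertices. In this stretch, the wild vertices precede the core vertices, and one of the two parts repeats a color. Pump along the segment between the repetitions to get $H_{j+1}$.

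This process terminates. Each core vertex of $H_0$ is pumped at most once. If a vertex in a wild tree of a nominal $x'$ is pumped, then $x'$ lies on the path and is not a singleton under $R_j$. After the first such step, a path $\pi$ of vertices with unique incoming edges leads from $x'$ to $y_0$. Any vertex $u$ with the same tree as $x'$ satisfies $u\pi=y_0$, because $y_0$ is alone, and so $u=x'$. Thus $x'$ is a singleton from then on, and its trees are never pumped again.

In the last graph $H_j$, all constants are singletons under $R_j$. So vertices related by $R_j$ are $C$-bisimilar in $H_0$, and (B3) gives (ii). A bisimulation as in (iii) restricts to a subrelation of $R_j$, which is the identity by Obs.~$\dagger$. Lemma~\ref{lem:pump}(b) now gives (iii). Finally, unfold the wild part of $H_j$ into trees to restore (B1). This preserves validity and (i)--(iii).
\end{proof}

\paragraph*{Separating in the Limit}

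\begin{proposition}\label{prop:sound}
If there is a regular blueprint, then there is a minimal valid graph.
\end{proposition}
\begin{proof}
Let $H$ be the graph from Lemma~\ref{lem:stage}. Run $\B$ down each wild tree. The \emph{type} of a wild vertex consists of its $\Nom$-color in $H$ and the state in which $\B$ reaches it. There are at most $K$ types. Let $\preceq$ be given by Lemma~\ref{lem:sig} for the wild vertices with the priorities of $\B$.

We modify the wild trees while keeping, for each wild vertex $p$, an origin $p^*$ in $H$, initially $p$ itself. An \emph{exchange} at $p$ replaces the wild subtree at $p$, including its edges into the core, by a copy of the subtree of $H$ at some $w\preceq p^*$ of the same type as $p^*$. We identify wild vertices with their positions in the trees.

Any limit of exchanges whose depths tend to infinity is valid. Indeed, all its edges are realized in $H$, which covers the threads visiting $\Nom$ infinitely often. Threads that eventually stay in the core end like threads of $H$. Along an infinite wild path, the types spell the run of $\B$, and the origins follow the edges allowed in Lemma~\ref{lem:sig}. So $\B$ accepts the path.

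By (i), there is an $n_0$ such that different trees of vertices of $H$ have different $n_0$-truncations. We only exchange at depths greater than $n_0$, so the $n_0$-truncations of core vertices never change.

\emph{Claim.} After finitely many such exchanges, let $u$ be a wild vertex or an open nominal, and let $v\neq u$ have the same tree. Then one further exchange, as deep as we like, makes their trees different.

Choose a wild vertex in the trees below $u$ that is deeper than $n_0$, than $v$, and than all exchanges so far. Each of its descendants has the same $n_0$-truncation as its origin. By (ii), two descendants $p,p'$ have the same type but different $n_0$-truncations, say with $p'^*\preceq p^*$. Exchange at $p$ using $p'^*$. This changes the tree of $p$ from some $\tau$ to some $\tau'\neq\tau$.

Let $E_u$ and $E_v$ be the unfoldings from $u$ and $v$ with holes at $p$. They are unaffected by the exchange. The tree path $\pi$ from $u$ to $p$ ends in a hole of $E_u$. It does not end in a hole of $E_v$, since unique incoming edges and $v\pi=p$ would give $v=u$. So $E_u\neq E_v$. As $E_u[\tau]=E_v[\tau]$, Lemma~\ref{lem:ctx}(b) gives $E_u[\tau']\neq E_v[\tau']$. This proves the claim.

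A difference between two trees is visible in a truncation, and so it survives all sufficiently deep exchanges. For $n=0,1,\dots$, forbid further exchanges at depth at most $n$. Then separate, one after another, the finitely many pairs $u,v$ as in the claim of depth at most $n$, each time preserving all differences among these vertices. In the limit, all wild vertices and open nominals are alone. Property (iii) only concerns the letters and edges of the other core vertices, which were never changed. Hence the limit is minimal.
\end{proof}

\begin{theorem}\label{thm:dec}
Emptiness is decidable for key-free parity tree automata with global constraints.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nf}, we may assume normal form. Compute $s$ as in Proposition~\ref{prop:complete}, and use Lemma~\ref{lem:mso} to decide whether there is a blueprint with at most $s$ core vertices. If the language is nonempty, there is one, by Lemma~\ref{lem:graph} and Proposition~\ref{prop:complete}. If there is one, there is a regular one, and the language is nonempty by Proposition~\ref{prop:sound} and Lemma~\ref{lem:graph}.
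\end{proof}

\section{Conclusion}

We have shown that emptiness of tree automata with global constraints is undecidable over infinite trees, and that it becomes decidable when keys are excluded. Together with the result of Landwehr and L\"oding for equalities, this answers their question and identifies the source of the difficulty: a key can count the unboundedly many runs that an equality sends through one subtree.

Two finer questions are not settled here. Our undecidability proof needs its equality constraint, so the fragment with keys but without equalities remains open. Also, we have not determined the complexity of the key-free case, since our procedure uses the algorithm for finite terms only as a black box.

\end{document}
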